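\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short Proofs of the Support Theorem and of Schilder's Theorem for the
Brownian Rough Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friz and Victoir determined the support and the large deviations of the
Enhanced Brownian Motion in every modulus topology with a modulus of larger
order than L\'evy's. We give elementary proofs of both theorems.

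The support theorem comes from time reversal. A path and its reversal are
equally likely, and one undoes the other, area included. Alternating them on
short intervals keeps the process close to the constant path with positive
probability. The large deviation principle comes from the classical theorem of
Schilder, one integration by parts and the exponential martingale inequality.
\end{abstract}

\section{Introduction}

In the theory of Lyons \cite{Ly}, the solution of a Stratonovich equation
\[
dy_t=\sum_i V_i(y_t)\circ dB^i_t
\]
is a continuous function of the Enhanced Brownian Motion (EBM) $\bB$, the pair
formed by $B$ and its L\'evy area. Ledoux, Qian and Zhang \cite{LQZ} used this
to reduce the Stroock--Varadhan support theorem and the Freidlin--Wentzell
estimates to statements about $\bB$, which they proved in $p$-variation
topology. Friz \cite{F} obtained the support in H\"older topology. Friz and
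Victoir \cite{FV} then treated the distance $d_\varphi$ attached to a modulus
$\varphi$ such that $\sqrt{u\log(1/u)}=o(\varphi(u))$ as $u\to0$. Their two
main theorems are the following: the support of $\bB$ is the closure of the
lifted Cameron--Martin paths, and the dilations $\delta_\eps\bB$ satisfy a large
deviation principle with the energy as good rate function.

We prove both, as Theorems \ref{support} and \ref{ldp}, for all the moduli of
\cite{FV}. The convexity assumption made there is not needed. The arguments
compare with earlier ones as follows.

\bigskip

(a) The difficulty in the support theorem is to show that $\bB$ is close to the
constant path with positive probability. A Cameron--Martin shift does the rest.
We take any point $g$ near which $\bB_1$ can end while the L\'evy modulus of
$\bB$ stays below some $R$. By time reversal, $g^{-1}$ is another such point.
We cut $[0,1]$ into $N$ cells and ask the rescaled increments to be close to
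$g,g^{-1},g,g^{-1},\dots$ They cancel in pairs, so the path has size
$O(N^{-1/2})$ and a L\'evy modulus bounded independently of $N$.

In \cite{LQZ} this step uses a correlation inequality. In \cite{F,FV},
following Millet and Sanz-Sol\'e \cite{MS}, one translates $\bB$ by minus a
piecewise linear approximation of $B$ and proves that the result tends to the
constant path in rough path topology. Closest to our argument are two proofs in
H\"older topology which also bring the path back towards the identity on each
cell. Chevyrev and Ogrodnik \cite{CO} do so with heat kernel lower bounds.
Bellingeri, Gassiat and Nouaille \cite{BGN} do so with a Chow--Rashevskii
theorem for rough differential equations and a uniform bound on the controls.
Both methods reach far beyond Brownian motion. Our point is that, for the EBM,
symmetry provides the return and no estimate is required. We have not seen
time reversal used in this way before.

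\bigskip

(b) For large deviations we follow the scheme of Azencott \cite{Az}, which Ben
Arous and Ledoux \cite{BL} applied to diffusions in H\"older norm. One shows
that if $\eps B$ is uniformly close to $h$, then $\delta_\eps\bB$ is close to
the lift of $h$, outside an event of negligible probability. The scheme is not
ours. For the EBM its main estimate takes a few lines, because the difference
of the two lifts is an explicit integral of $\eps B-h$.

The proof in \cite{FV} takes the principle in uniform topology from \cite{LQZ}
and strengthens it by exponentially good approximations. The quicker proof in
\cite{FV07} uses the convergence of lifted piecewise linear approximations,
hypercontractivity for Banach-valued Wiener chaos, and the extended and inverse
contraction principles. One can also argue by Gaussian isoperimetry, as Ledoux
\cite{Le} does for Wiener chaos. None of these tools is used here.

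\bigskip

(c) The paper is self-contained. Besides elementary It\^o calculus we quote
only the Cameron--Martin theorem and Schilder's theorem, both for $\R^d$-valued
Brownian motion. The standard facts that we need on interpolation (Lemma
\ref{interp}), on the modulus of the EBM (Proposition \ref{modulus}) and on
polygons (Lemma \ref{polygons}) are proved in full. The consequences for
diffusions follow from the continuity of the It\^o map exactly as in
\cite{FV}, and we do not repeat them.

\bigskip

The letter $C$ stands for positive constants, not always the same, which depend
only on $d$ and $\varphi$.

\section{Rough paths}

\subsection{The Group and its Norm}

For $v,w\in\R^d$ let $v\wedge w$ be the antisymmetric matrix with entries
$v^iw^j-v^jw^i$. Vectors carry the Euclidean norm and matrices the norm
$|a|=\max_{i,j}|a^{ij}|$, so that $|v\wedge w|\le|v||w|$. In exponential
coordinates, the free nilpotent group of step $2$ is $G=\R^d\times so(d)$ with
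\[
(v,a)(w,b)=\left(v+w,\ a+b+\tfrac12 v\wedge w\right).
\]
The identity is $o=(0,0)$, the inverse of $(v,a)$ is $(-v,-a)$, and the
dilations $\delta_\lambda(v,a)=(\lambda v,\lambda^2a)$, $\lambda>0$, are
automorphisms. As in \cite{FV}, we use the Carnot--Carath\'eodory norm
\[
\|g\|=\inf\Big\{\sum_{i=1}^n|v_i| \ :\ g=(v_1,0)\cdots(v_n,0)\Big\},
\]
the infimum of the lengths of the polygons which represent $g$. It is
subadditive, $\|g^{-1}\|=\|g\|$, and $\|\delta_\lambda g\|=\lambda\|g\|$.
Moreover,
\begin{equation}\label{equiv}
\max\big(|v|,|a|^{1/2}\big)\le\|(v,a)\|\le C\big(|v|+|a|^{1/2}\big).
\end{equation}
Indeed, a polygon of length $\ell$ gives $|v|\le\ell$ and $|a|\le\ell^2$.
Conversely, $(v,a)$ is represented by the segment $v$ followed, for each $i<j$,
by a square of signed area $a^{ij}$ in the $(i,j)$-plane. Thus $\|g^{-1}g'\|$
is a distance which defines the usual topology, and its closed balls are
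compact.

\subsection{Modulus Distances}

Let $\psi(u)=\sqrt{u\log(e/u)}$ be L\'evy's modulus. On $(0,1]$ the function
$\psi$ increases, $\psi(u)/u$ decreases, $\psi(1)=1$, and
\begin{equation}\label{psi}
\sqrt u\,\psi(v)\le\psi(uv)\le\psi(u)\psi(v).
\end{equation}
\emph{Throughout, $\varphi:(0,1]\to(0,\infty)$ is a nondecreasing function such
that $\psi(u)/\varphi(u)\to0$ as $u\to0$.} In particular
$\sqrt u\le\psi(u)\le C\varphi(u)$.

All paths are continuous, are defined on $[0,1]$, and start at $0$ or $o$. We
write $x_{s,t}=x_t-x_s$ and $|x|_\infty=\sup_t|x_t|$ in a vector space, and
$\bx_{s,t}=\bx_s^{-1}\bx_t$ in $G$. For $G$-valued paths, set
\[
\|\bx\|_\varphi=\sup_{s<t}\frac{\|\bx_{s,t}\|}{\varphi(t-s)},\qquad
d_\varphi(\bx,\by)=\sup_{s<t}\frac{\|\bx_{s,t}^{-1}\by_{s,t}\|}{\varphi(t-s)},
\qquad d_\infty(\bx,\by)=\sup_t\|\bx_t^{-1}\by_t\| .
\]
The value $+\infty$ is allowed. We define $\|\bx\|_\psi$ in the same way and put
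\[
K_R=\{\bx:\|\bx\|_\psi\le R\}.
\]

\begin{lemma}\label{interp}
Given $R,\eta>0$, there is $\rho>0$ such that $d_\varphi(\bx,\by)<\eta$
whenever $\bx,\by\in K_R$ and $d_\infty(\bx,\by)\le\rho$.
\end{lemma}

\begin{proof}
Choose $\tau$ such that $2R\psi\le\eta\varphi/2$ on $(0,\tau]$. This settles
the increments with $t-s\le\tau$. Both paths stay in the compact set
$\{\|g\|\le R\}$, on which $(g,g')\mapsto g^{-1}g'$ is uniformly continuous.
Hence, for $\rho$ small, $\|\bx_{s,t}^{-1}\by_{s,t}\|\le\eta\varphi(\tau)/2$
for all $s<t$. This settles the increments with $t-s>\tau$.
\end{proof}

\subsection{Lifted Paths}

The lift of an $\R^d$-valued continuous semimartingale $X$ is
\[
S(X)_t=\Big(X_t,\ \frac12\int_0^tX_u\wedge dX_u\Big),\quad\text{so that}\quad
S(X)_{s,t}=\Big(X_{s,t},\ \frac12\int_s^tX_{s,u}\wedge dX_u\Big).
\]
By antisymmetry, the It\^o and Stratonovich integrals agree here. The lift of a
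polygon with edges $v_1,\dots,v_n$ ends at $(v_1,0)\cdots(v_n,0)$.

Let $H=W^{1,2}$ be the Cameron--Martin space, with
$|h|_H^2=\int_0^1|\dot h_u|^2du$. For $h\in H$, (\ref{equiv}) and the
Cauchy--Schwarz inequality give
\begin{equation}\label{CMnorm}
\int_s^t|\dot h_u|\,du\le|h|_H\sqrt{t-s},\qquad \|S(h)\|_\psi\le C|h|_H .
\end{equation}

\begin{lemma}\label{identity}
Let $X$ be a continuous semimartingale, $h\in H$ and $Y=X-h$. Then
\[
S(h)_{s,t}^{-1}\,S(X)_{s,t}
=\Big(Y_{s,t},\ \frac12\int_s^tY_{s,u}\wedge d(X+h)_u\Big).
\]
\end{lemma}

\begin{proof}
After subtracting the values at time $s$, we may take $s=0$. Twice the second
component of the left side is
$\int_0^tX\wedge dX-\int_0^th\wedge dh-h_t\wedge X_t$. Now substitute
$h_t\wedge X_t=\int_0^th\wedge dX-\int_0^tX\wedge dh$.
\end{proof}

\section{The Enhanced Brownian Motion}

\subsection{Definition and Symmetries}

Let $B$ be a standard Brownian motion in $\R^d$. The EBM is $\bB=S(B)$. It
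inherits two symmetries from $B$.

\medskip

\emph{Scaling.} For $N\ge1$, the blocks
\begin{equation}\label{blocks}
\bW^k_t=\delta_{\sqrt N}\,\bB_{k/N,(k+t)/N},\qquad t\in[0,1],\quad 0\le k<N,
\end{equation}
are the lifts of independent Brownian motions. Hence they are independent
copies of $\bB$.

\medskip

\emph{Time reversal.} The path $t\mapsto\bB_1^{-1}\bB_{1-t}$ is the lift of the
Brownian motion $t\mapsto B_{1-t}-B_1$, and so has the law of $\bB$. Indeed,
the corresponding identity for polygons is immediate. It passes to the limit in
probability at each dyadic time, because the areas of the inscribed dyadic
polygons are the Riemann sums of the It\^o integral $\frac12\int B\wedge dB$.
It extends to all times by continuity. The reversed path ends at $\bB_1^{-1}$.
Its increments are $\bB_{1-t,1-s}^{-1}$, so it has the same $\psi$-norm as
$\bB$.

\subsection{Modulus of Continuity}

The next lemma is the exponential martingale inequality.

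\begin{lemma}\label{expo}
For a continuous adapted $\R^d$-valued process $Y$ and $\kappa,r>0$,
\[
\PP\Big(|Y|_\infty\le\kappa,\ \Big|\int_0^\cdot Y\wedge dB\Big|_\infty>r\kappa\Big)
\le d^2e^{-r^2/2}.
\]
\end{lemma}

\begin{proof}
An entry $M$ of the integral is a local martingale with
$\langle M\rangle_1\le|Y|_\infty^2$. Put $\lambda=r/\kappa$. If
$|Y|_\infty\le\kappa$ and $\sup_tM_t>r\kappa$, then the positive
supermartingale $\exp(\lambda M-\lambda^2\langle M\rangle/2)$, which starts at
$1$, exceeds $e^{r^2/2}$. This has probability at most $e^{-r^2/2}$. Sum over
the entries, noting that $-M$ is also one of them.
\end{proof}

The following bound is due to \cite{FV}. We prove it by the usual dyadic
chaining.

\begin{proposition}\label{modulus}
For all $r>0$, we have $\PP(\|\bB\|_\psi>r)\le Ce^{-r^2/C}$.
\end{proposition}

\begin{proof}
By the reflection principle, $|B|_\infty$ has a Gaussian tail. Lemma \ref{expo}
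with $Y=B$ and $\kappa=r$, together with (\ref{equiv}), then gives
$\PP(\|\bB_1\|>r)\le Ce^{-r^2/C}$. Let
\[
Z=\sup_{n\ge0}\ \max_{0\le k<2^n}
\frac{\|\bB_{k2^{-n},(k+1)2^{-n}}\|}{\psi(2^{-n})}.
\]
By scaling and a union bound, for $r^2\ge2C$,
\[
\PP(Z>r)\le\sum_{n\ge0}2^n\,Ce^{-r^2(1+n\log2)/C}\le2Ce^{-r^2/C}.
\]
An interval $[s,t]$ with dyadic endpoints splits into dyadic intervals, at most
two of each length. If $2^{-m}$ is the largest length, then by (\ref{psi})
\[
\|\bB_{s,t}\|\le2Z\sum_{j\ge0}\psi(2^{-m-j})
\le2Z\,\psi(2^{-m})\sum_{j\ge0}\psi(2^{-j})\le CZ\,\psi(t-s).
\]
By continuity, $\|\bB\|_\psi\le CZ$.
\end{proof}

In particular $\bB$ lies almost surely in $\bigcup_RK_R$. Each $K_R$ is closed
for $d_\infty$, and by Lemma \ref{interp} the distances $d_\infty$ and
$d_\varphi$ define the same topology on it. Hence $\bB$ and its dilations are
Borel random variables for $d_\varphi$.

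\section{The Support Theorem}

For a given $N$, call the times $k/N$ \emph{grid points} and the intervals
$[k/N,(k+1)/N]$ \emph{cells}. Cutting an interval at its first and last grid
points shows the following.
\begin{quote}
$(*)$ If $\|\bx_{s,t}\|\le R\psi(t-s)$ whenever $s<t$ lie in one cell or are
both grid points, then $\bx\in K_{3R}$.
\end{quote}

\subsection{Approximation by Polygons}

We first recall the geodesic approximation of \cite{FV06}.

\begin{lemma}\label{polygons}
Every path $\bx$ with $\|\bx\|_\psi<\infty$ lies in the $d_\varphi$-closure of
$S(H)$.
\end{lemma}

\begin{proof}
Let $R>\|\bx\|_\psi$. On each cell, let $h$ run at constant speed through a
polygon of length at most $R\psi(1/N)$ which represents the increment of $\bx$
over that cell. Then $h\in H$, and $S(h)=\bx$ at the grid points. Within a cell,
\[
\|S(h)_{s,t}\|\le N(t-s)\,R\psi(1/N)\le R\psi(t-s).
\]
Therefore $S(h)\in K_{3R}$ by $(*)$, and $d_\infty(\bx,S(h))\le2R\psi(1/N)$.
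Let $N\to\infty$ and apply Lemma \ref{interp}.
\end{proof}

\subsection{Small Balls by Time Reversal}

\begin{proposition}\label{small}
For every $\eta>0$, we have $\PP(\|\bB\|_\varphi<\eta)>0$.
\end{proposition}

\begin{proof}
Fix $R>0$ such that the measure
\[
\nu(U)=\PP(\bB\in K_R,\ \bB_1\in U),\qquad U\subset G,
\]
is not zero, and take a point $g$ of its support. Then $\|g\|\le R$. By time
reversal $\nu$ is invariant under inversion, so $g^{-1}$ lies in its support as
well.

Let $N\ge1$. For $0\le k<N$, put $g_k=g$ if $k$ is even and $g_k=g^{-1}$ if $k$
is odd. Every product $g_jg_{j+1}\cdots g_k$ equals $o$, $g$ or $g^{-1}$. By
continuity of the multiplication, there are neighborhoods $U_k$ of $g_k$ such
that all the sets $U_jU_{j+1}\cdots U_k$ lie in the ball $\{\|\cdot\|<2R\}$.
In terms of the blocks (\ref{blocks}), consider the event
\[
E=\big\{\bW^k\in K_R\text{ and }\bW^k_1\in U_k\text{ for all }0\le k<N\big\}.
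\]
By independence, $\PP(E)=\prod_k\nu(U_k)>0$. On $E$, using (\ref{psi}),
\begin{align*}
\|\bB_{s,t}\|&\le RN^{-1/2}\psi\big(N(t-s)\big)\le R\psi(t-s)
&&\text{if $s<t$ lie in one cell,}\\
\|\bB_{s,t}\|&\le2RN^{-1/2}\le2R\psi(t-s)
&&\text{if $s<t$ are grid points.}
\end{align*}
Hence, on $E$, we have $\bB\in K_{6R}$ by $(*)$, and
$\sup_t\|\bB_t\|\le3RN^{-1/2}$. Since $R$ does not depend on $N$, Lemma
\ref{interp} applied to $\bB$ and the constant path shows that
$\|\bB\|_\varphi<\eta$ on $E$ when $N$ is large.
\end{proof}

\begin{remark}
The proposition fails for $\varphi=\psi$, since L\'evy's theorem gives
$\|\bB\|_\psi\ge\sqrt2$ almost surely.
\end{remark}

\subsection{The Support in Modulus Topology}

We use the Cameron--Martin theorem \cite[Chapter VIII]{RY} in this form: for
$h\in H$, the process $B+h$ is a Brownian motion under a probability equivalent
to $\PP$. Stochastic integrals are unchanged by an equivalent change of
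probability, so the laws of $S(B+h)$ and $\bB$ are equivalent.

\begin{theorem}\label{support}
In the topology of $d_\varphi$, the law of $\bB$ has support
$\overline{S(H)}$.
\end{theorem}

\begin{proof}
By Proposition \ref{modulus} and Lemma \ref{polygons}, the closed set
$\overline{S(H)}$ has probability one, and so contains the support.

Conversely, let $h\in H$. Lemma \ref{identity} with $X=B+h$ reads
\[
S(h)_{s,t}^{-1}\,S(B+h)_{s,t}
=\bB_{s,t}\,\Big(0,\int_s^tB_{s,u}\wedge dh_u\Big).
\]
By (\ref{equiv}) and (\ref{CMnorm}), the norm of the integral is at most
\[
\|\bB\|_\varphi\,\varphi(t-s)\,|h|_H\sqrt{t-s}
\le C\|\bB\|_\varphi|h|_H\,\varphi(t-s)^2.
\]
Therefore
\[
d_\varphi\big(S(h),S(B+h)\big)\le\|\bB\|_\varphi+C\sqrt{|h|_H\|\bB\|_\varphi}.
\]
By Proposition \ref{small}, $S(B+h)$ falls in any given ball around $S(h)$ with
positive probability. By equivalence of the laws, so does $\bB$. The support
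thus contains $S(H)$, and it is closed.
\end{proof}

\section{Large deviations}

\subsection{A Preliminary Estimate}

\begin{lemma}\label{quasi}
Given $h\in H$ and $\eta,L>0$, there is $\kappa>0$ such that for all $\eps>0$,
\[
\PP\big(|\eps B-h|_\infty<\kappa,\ d_\varphi(S(h),\delta_\eps\bB)\ge\eta\big)
\le Ce^{-L/\eps^2}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{modulus} we can choose $R>\|S(h)\|_\psi$ such that, for all
$\eps$,
\[
\PP(\delta_\eps\bB\notin K_R)=\PP(\|\bB\|_\psi>R/\eps)\le Ce^{-L/\eps^2}.
\]
Put $Y=\eps B-h$. Since $\delta_\eps\bB=S(\eps B)$, Lemma \ref{identity} gives
\[
S(h)_t^{-1}\,\delta_\eps\bB_t
=\Big(Y_t,\ \frac\eps2\int_0^tY\wedge dB+\frac12\int_0^tY\wedge dh\Big).
\]
Apply Lemma \ref{expo} with $r=\sqrt{2L}/\eps$. Outside an event of probability
at most $d^2e^{-L/\eps^2}$, the inequality $|Y|_\infty<\kappa$ implies
$|\eps\int_0^\cdot Y\wedge dB|_\infty\le\kappa\sqrt{2L}$, and hence
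\[
d_\infty(S(h),\delta_\eps\bB)\le C\Big(\kappa+\sqrt{\kappa(\sqrt{2L}+|h|_H)}\Big).
\]
Choose $\kappa$ so that the right side is at most the number $\rho$ given by
Lemma \ref{interp} for $R$ and $\eta$.
\end{proof}

\subsection{Schilder's Theorem in Modulus Topology}

For an $\R^d$-valued path $h$, let $J(h)=\frac12|h|_H^2$ if $h\in H$, and
$J(h)=\infty$ otherwise. Schilder's theorem \cite[Theorem 5.2.3]{DZ} states
that, for the uniform norm, the sets $H_L=\{J\le L\}$ are compact and
\[
\liminf_{\eps\to0}\eps^2\log\PP(\eps B\in V)\ge-\inf_VJ,\qquad
\limsup_{\eps\to0}\eps^2\log\PP(\eps B\notin V)\le-\inf_{V^c}J
\]
for every open set $V$.

\begin{theorem}\label{ldp}
Let $I(\bx)=\frac12|h|_H^2$ if $\bx=S(h)$ with $h\in H$, and $I(\bx)=\infty$
otherwise. In the topology of $d_\varphi$, the family $\delta_\eps\bB$
satisfies the large deviation principle with good rate function $I$. That is,
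the sets $\{I\le L\}$ are compact, and for $U$ open and $F$ closed,
\[
\liminf_{\eps\to0}\eps^2\log\PP(\delta_\eps\bB\in U)\ge-\inf_UI,\qquad
\limsup_{\eps\to0}\eps^2\log\PP(\delta_\eps\bB\in F)\le-\inf_FI .
\]
\end{theorem}

\begin{proof}
\emph{Level sets.} By (\ref{CMnorm}), $S$ maps $H_L$ into some $K_R$. For
$h,f\in H_L$, Lemma \ref{identity} with $X=f$ gives
\[
d_\infty(S(h),S(f))\le C\Big(|f-h|_\infty+\sqrt{|f-h|_\infty\,|f+h|_H}\Big).
\]
By Lemma \ref{interp}, $S$ is continuous on $H_L$ from the uniform norm to
$d_\varphi$. Hence $\{I\le L\}=S(H_L)$ is compact.

\emph{Lower bound.} Let $h\in H$ with $S(h)\in U$, and let $L>J(h)$. As $U$
contains a ball around $S(h)$, Lemma \ref{quasi} provides $\kappa>0$ with
\[
\PP(\delta_\eps\bB\in U)\ge\PP(|\eps B-h|_\infty<\kappa)-Ce^{-L/\eps^2}.
\]
By Schilder's lower bound the last term is negligible, and
$\liminf\eps^2\log\PP(\delta_\eps\bB\in U)\ge-J(h)$.

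\emph{Upper bound.} We may assume that $\inf_FI>0$. Let $0<L<\inf_FI$. For each
$h\in H_L$, the path $S(h)$ is at positive distance from $F$. Lemma \ref{quasi}
thus provides a uniform open ball $V_h$ around $h$ with
\[
\PP(\eps B\in V_h,\ \delta_\eps\bB\in F)\le Ce^{-L/\eps^2}.
\]
Finitely many of these balls, say $m$, cover $H_L$. If $V$ is their union, then
\[
\PP(\delta_\eps\bB\in F)\le mCe^{-L/\eps^2}+\PP(\eps B\notin V).
\]
Since $J>L$ outside $V$, Schilder's upper bound gives
$\limsup\eps^2\log\PP(\delta_\eps\bB\in F)\le-L$. Let $L$ increase to
$\inf_FI$.
\end{proof}

\end{document}
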